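\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptionH}{\textbf{H}\hspace{-3pt}}
\setlist[enumerate]{wide,labelindent=0pt,label=(\alph*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BL}[1]{\|#1\|_{\mathrm{BL}}}
\newcommand{\Hyp}[1]{\textup{\textbf{H}\ref{#1}}}
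\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\KL}{KL}

\title{On the exact order of Laplace-type convergence for singular exponential probability measures, with two applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As the temperature $\eps$ decreases to $0$, the probability measure $\pi_\eps$ with density proportional to $\exp[-U/\eps]$ concentrates on the minimizers of $U$. For $U=\|F\|^k$, De Bortoli and Desolneux proved that $\W_1(\pi_\eps,\pi_0)=O(\eps^{1/k})$, where $\pi_0$ is the limiting measure, provided that the Jacobian of $F$ has full rank on $F^{-1}(0)$. We remove the rank condition and obtain matching upper and lower bounds. For any confining potential which is subanalytic in suitable local coordinates, $\W_1(\pi_\eps,\pi_0)$ is comparable to $\eps^\theta\log(1/\eps)^j$, with $\theta$ rational and $j$ an integer. This covers the full rank case, real analytic maps $F$ and ReLU networks. We determine all the pairs $(\theta,j)$ which occur; the slowest rate is $1/\log(1/\eps)$. The proof uses a finite sequence of nearest-point projections, each of which costs at most a constant times the distance to be estimated. We give applications to maximum entropy distributions with singular constraints and to the posteriors of ReLU decoders.
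\end{abstract}

\section{Introduction}

Gibbs measures at low temperature appear in simulated annealing, in Bayesian inference with small noise and in maximum entropy modeling. In each case one considers a density $(\rmd\pi_\eps/\rmd\Leb)(x)\propto\exp[-U(x)/\eps]$, where $U:\R^d\to\R_+$ vanishes somewhere, and asks how far $\pi_\eps$ is from its limit $\pi_0$ as $\eps\to0$. This paper describes the order of that distance in the Wasserstein metric $\W_1$, without any non-degeneracy condition on the minimizers.

The non-degenerate situation is well understood. Hwang \cite{Hwang} identified $\pi_0$ when the minimizers form finitely many compact manifolds along which the normal Hessian is invertible. De Bortoli and Desolneux \cite{DD} considered norm-like potentials $U=\|F\|^k$, with $F:\R^d\to\R^p$ smooth, and proved that
\begin{equation}\label{eq:DD}
\W_1(\pi_\eps,\pi_0)\leq A\eps^{1/k}
\end{equation}
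if $\mathrm{D}F$ has rank $\min(d,p)$ at every zero of $F$. Bras and Pag\`es \cite{BP} obtained a similar bound for invertible Hessians. In Hwang's setting, Hasenpflug, Rudolf and Sprungk \cite{HRS} proved that $\W_q(\pi_\eps,\pi_0)=O(\eps^{1/(2q)})$, and that it is $O(\eps^{1/2})$ under an additional condition.

For degenerate minimizers, the general results we know of concern weak limits or a fixed test function. Rescaled limit laws at isolated minima are derived in \cite{AH,Bras}. Ievlev \cite{Ievlev} expands Laplace integrals near stratified sets of minimizers, given adapted coordinates and homogeneous local models. If $U$ is analytic, resolution of singularities gives an expansion of $\int\varphi\exp[-U/\eps]$ in powers of $\eps$ and $\log(1/\eps)$ for each smooth $\varphi$, see \cite{AGV,Watanabe}. Larsson \cite{Larsson} recently described the leading coefficient as a measure, on every stratum of the zero set.

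These expansions do not give the order of $\W_1(\pi_\eps,\pi_0)$. This distance is a supremum over Lipschitz functions, which have no such expansion, and the best function depends on $\eps$. Adding up error bounds over the charts of a resolution yields an upper bound, but ignores the cancellations between charts. These cancellations matter: we give two potentials whose ratio tends to $1$ at the minimizers, with respective rates $\eps^{1/8}$ and $\eps^{1/12}$.

We work instead with the signed measure $\pi_\eps-\pi_0$ itself. Away from a hypersurface which does not depend on $\eps$, we show that its density does not oscillate on average. Projecting the measure onto this hypersurface therefore costs at most a constant times its norm. We repeat the operation until the measure sits on a finite set. The distance is then comparable to the sum of the costs and of the remaining masses, and the order of each of these terms can be determined with subanalytic geometry. For this last step we use the preparation theorem of Parusi\'nski and Lion--Rolin \cite{Par,LR} and adapt the integration theory of \cite{CLR,CM11,CM13}.

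Our contributions are the following.
\begin{enumerate}[label=(\roman*)]
\item We prove that $\W_1(\pi_\eps,\pi_0)$ is bounded above and below by multiples of $\eps^\theta\log(1/\eps)^j$ for every confining potential which is subanalytic in local coordinates, and we list the pairs $(\theta,j)$ which occur. The bound \eqref{eq:DD} is the case $(\theta,j)=(1/k,0)$. To our knowledge, the two-sided estimate is new even for polynomial potentials.
\item We obtain the exact order of convergence of macrocanonical distributions whose constraint may be singular.
\item We show that the rate is exactly $\eps^{1/k}$ for piecewise affine maps $F$, whatever the ranks of the pieces. This applies to posteriors of ReLU decoders.
\end{enumerate}

Section~\ref{sec:main} contains the limit theorems and Section~\ref{sec:appli} the two applications. Proofs are in Section~\ref{sec:proofs}. Technical lemmas and the results quoted from subanalytic geometry are in the appendix.

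\section*{Notation}

We write $\N=\{0,1,\dots\}$, $\|\cdot\|$ for the Euclidean norm, $(e_i)$ for the canonical basis and $\Leb$ for the Lebesgue measure, which is a unit mass on $\R^0$. For $y\in(0,1)^r$ and $a\in\R^r$ we set $y^a=\prod_iy_i^{a_i}$ and $\rmd y/y=\prod_i\rmd y_i/y_i$. The word \emph{subanalytic} always means globally subanalytic, see Appendix~\ref{app:basics}.

If $\mu$ is a finite signed measure, $\mu[f]$ is the integral of $f$, $f\mu$ is the measure with density $f$ with respect to $\mu$, and $P_\#\mu$ is the image of $\mu$ under $P$. We denote by $\W_q$ the Wasserstein distance of order $q$, and set
\[
\BL{\mu}=\sup\{\mu[\varphi]:\ |\varphi|\leq1,\ \varphi\text{ is $1$-Lipschitz}\}.
\]

Throughout, $L=\log(1/\eps)$. For non-negative functions of $\eps$, $E\lesssim E'$ means that $E\leq CE'$ for some constant $C$ and all small $\eps$, and $E\asymp E'$ means that $E\lesssim E'\lesssim E$. We say that $E$ has \emph{order} $(\alpha,j)$ if $E\asymp\eps^\alpha L^j$, and that it is \emph{negligible} if it is $O(\eps^q)$ for every $q$. We write $E\approx E'$ if both $E\lesssim E'$ and $E'\lesssim E$ hold up to an additive negligible term. Finally, $\cM$ is the class of functions which are negligible or have an order in $\Q\times\N$. It is stable under finite sums and under $\approx$.

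\section{Limit theorems}\label{sec:main}

Let $U,\Psi:\R^d\to\R_+$ and $\M=U^{-1}(0)$. We study the probability measures
\[
\pi_\eps^\Psi=(\cZ_\eps^\Psi)^{-1}\,\Psi\,\e^{-U/\eps}\,\Leb,\qquad \cZ_\eps^\Psi=\int_{\R^d}\Psi(x)\,\e^{-U(x)/\eps}\,\rmd x,
\]
and omit the superscript when $\Psi=1$. We make one assumption on the potential and one on the weight.

\begin{assumptionH}\label{H:U}
$U$ is continuous, $\M\neq\emptyset$ and $\liminf_{\|x\|\to\infty}U(x)>0$. For any $x\in\M$ there is a $\mathrm{C}^1$ diffeomorphism $\kappa$ from $(-2,2)^d$ onto an open subset of $\R^d$, with Lipschitz derivative and $\kappa(0)=x$, such that $U\circ\kappa$ is subanalytic on $[-1,1]^d$.
\end{assumptionH}

\begin{assumptionH}\label{H:psi}
$\Psi$ is measurable, Lipschitz on a neighborhood of $\M$ and positive on $\M$. There is $\beps>0$ such that $\int(1+\|x\|)\Psi(x)\e^{-U(x)/\beps}\rmd x<\infty$.
\end{assumptionH}

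Under \Hyp{H:U} the set $\M$ is compact. Let $U=\|F\|^k$ with $k>0$ rational. If $F$ is real analytic, or continuous and semialgebraic, the condition on charts holds with $\kappa$ affine. The set $\M$ may then have crossings, cusps, components of different dimensions or interior points.

The condition also holds in the setting of \cite{DD}, where $F$ is $\mathrm{C}^\infty$ and has full rank on $\M$. In that case there are charts in which
\begin{equation}\label{eq:regular}
U\circ\kappa(y)=c\,\|(y_1,\dots,y_q)\|^k,\qquad c>0,\quad 1\leq q\leq d,
\end{equation}
with $q=\min(d,p)$. For $d\leq p$ this is the Morse lemma applied to $\|F\|^2$. For $d\geq p$ it is the inverse function theorem, and it suffices that $\mathrm{D}F$ be locally Lipschitz. By the Morse--Bott lemma, smooth potentials with invertible normal Hessian satisfy \eqref{eq:regular} with $k=2$.

\begin{theorem}\label{thm:main}
Assume \Hyp{H:U}. There exist $\theta\in\Q$, $j\in\Z$ and a non-zero finite measure $\nu$ on $\M$, depending only on $U$, with the following property. For any $\Psi$ satisfying \Hyp{H:psi} there are $A\geq1$ and $\eps_0>0$ such that, with $\pi_0^\Psi=\Psi\nu/\nu[\Psi]$ and for any $\eps\in(0,\eps_0)$,
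\[
A^{-1}\,\eps^\theta\log(1/\eps)^j\ \leq\ \W_1(\pi_\eps^\Psi,\pi_0^\Psi)\ \leq\ A\,\eps^\theta\log(1/\eps)^j .
\]
Moreover, either $\theta>0$, or $\theta=0$ and $j\leq-1$. In particular $\W_1(\pi_\eps^\Psi,\pi_0^\Psi)\lesssim1/\log(1/\eps)$.
\end{theorem}

\begin{proof}
The complete argument is in Section~\ref{sec:proof-main}; here is its outline. We compute the leading term of $\e^{-U/\eps}\Leb$ in monomial coordinates, which gives $\nu$. We then check that the order of the distance does not depend on $\Psi$. For a well chosen weight, $\cZ_\eps^\Psi(\pi_\eps^\Psi-\pi_0^\Psi)$ is, in each chart, a family to which Theorem~\ref{thm:family} below applies. A polynomial lower bound rules out the negligible case.
\end{proof}

The next proposition gives some information on the exponents.

\begin{proposition}\label{prop:exponents}
Assume \Hyp{H:U} and \Hyp{H:psi}.
\begin{enumerate}
\item There are a rational $\lambda\geq0$ and $m\in\{1,\dots,d\}$ such that $\cZ_\eps^\Psi\sim\nu[\Psi]\eps^\lambda L^{m-1}$. We have $j\geq1-m$. In particular, $\theta>0$ if $m=1$.
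\item If $U\leq C\dist(\cdot,\M)^k$ near $\M$ for some $C,k>0$, then $\eps^{1/k}\lesssim\eps^\theta L^j$.
\item If every point of $\M$ has a chart satisfying \eqref{eq:regular}, with a common $k$, then $(\theta,j)=(1/k,0)$.
\end{enumerate}
\end{proposition}

Let us comment on these statements and compare them with earlier work. The examples are checked in Section~\ref{sec:examples}.
\begin{enumerate}
\item For analytic potentials, the equivalent of $\cZ_\eps^\Psi$ and the measure $\nu$ are known, see \cite{AGV,Watanabe,Larsson}. The numbers $\lambda$ and $m$ are the real log canonical threshold and its multiplicity. Our contribution is the order of the distance.
\item Proposition~\ref{prop:exponents}(c) recovers \eqref{eq:DD} and shows that it is sharp for every $F$ to which it applies. By Proposition~\ref{prop:exponents}(b), no locally Lipschitz $F$ covered by \Hyp{H:U} has a faster rate.
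\item The rank condition cannot simply be dropped from \eqref{eq:DD}. Let $d=2$ and
\begin{equation}\label{eq:circles}
F(x)=(\|x-e_1\|^2-4)(\|x+e_1\|^2-4),
\end{equation}
whose zero set consists of two crossing circles. For $U=|F|^k$ and every integer $k\geq1$, $\pi_0$ is uniform on the two crossing points and $\W_1(\pi_\eps,\pi_0)\asymp1/L$.
\item Unlike $(\lambda,m)$, the pair $(\theta,j)$ is not determined by the size of $U$ near $\M$. Let
\begin{equation}\label{eq:cancel}
U_c(x)=\min\{x_1^6+x_2^8+c\,x_1^2x_2^6,\ (x_1-1)^6+x_2^8\},\qquad c\in\{0,1\}.
\end{equation}
Then $U_1/U_0\to1$ at $\M$, and the two potentials have the same $\lambda$, $m$ and $\pi_0$. Yet the rate is $\eps^{1/8}$ for $U_0$ and $\eps^{1/12}$ for $U_1$. We do not obtain a closed formula for $(\theta,j)$ in general, and the constant $A$ is not explicit.
\item Smoothness alone cannot replace \Hyp{H:U}. There are $\mathrm{C}^\infty$ potentials, already on the circle, whose Gibbs measures have no limit \cite{CR}.
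\end{enumerate}

The list of rates in Theorem~\ref{thm:main} cannot be shortened.

\begin{proposition}\label{prop:all}
Let $(\theta,j)\in\Q\times\Z$ with $\theta>0$, or with $\theta=0$ and $j\leq-1$. For any $d>|j|$ there is a semialgebraic $U$ on $\R^d$ satisfying \Hyp{H:U} such that $\W_1(\pi_\eps,\pi_0)\asymp\eps^\theta L^j$.
\end{proposition}

Theorem~\ref{thm:main} also controls unbounded test functions and Wasserstein distances of higher order.

\begin{corollary}\label{cor:test}
Assume \Hyp{H:U} and \Hyp{H:psi}, and let $\mathsf{U}\supset\M$ be open and bounded. There are $A,\eps_0>0$ such that, for any $\eps\in(0,\eps_0)$ and any measurable $\varphi$ which is bounded by $M_0$ and $M_1$-Lipschitz on $\mathsf{U}$ and satisfies $M_2=\int|\varphi|\Psi\e^{-U/\beps}<\infty$,
\[
|\pi_\eps^\Psi[\varphi]-\pi_0^\Psi[\varphi]|\leq A(M_0+M_1+M_2)\,\eps^\theta L^j .
\]
If $q\geq1$ and $\int\|x\|^q\Psi\e^{-U/\beps}\rmd x<\infty$, then $\eps^\theta L^j\lesssim\W_q(\pi_\eps^\Psi,\pi_0^\Psi)\lesssim(\eps^\theta L^j)^{1/q}$.
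\end{corollary}

Under the growth conditions of \cite{DD}, $M_2$ is finite when $\beps$ is small enough. Hence the corollary contains the quantitative bounds of \cite[Theorems 1 and 3]{DD}. For smooth potentials it also contains the bound $\eps^{1/(2q)}$ of \cite{HRS}. We make no claim of sharpness for $q>1$.

We end this section with the general result behind Theorem~\ref{thm:main}. A \emph{Laplace family} on $\R^d$ is a finite sum of families of signed measures of the form
\begin{equation}\label{eq:family}
\mu_\eps=P_\#\big(\e^{-V/\eps}\,w\,\Leb|_X\big),\qquad\eps\in(0,1).
\end{equation}
Here $X\subset\R^N$ is a bounded subanalytic set, the maps $P:X\to\R^d$, $V:X\to\R_+$ and $w:X\to\R$ are subanalytic, $P$ is bounded and $w$ is integrable. None of these depends on $\eps$. Laplace families are stable under restriction to a subanalytic set, and under image by a subanalytic map which is bounded on bounded sets.

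\begin{theorem}\label{thm:family}
For any Laplace family $(\mu_\eps)$, either $\BL{\mu_\eps}$ is negligible, or $\BL{\mu_\eps}\asymp\eps^\alpha L^j$ for some $\alpha\in\Q$ and $j\in\N$.
\end{theorem}

\section{Applications}\label{sec:appli}

We revisit two situations which \cite{DD} treats under the rank condition. The proofs are in Section~\ref{sec:proof-appli}.

\subsection{Maximum entropy distributions with singular constraints}

Let $\mu$ be a probability measure with density $\Psi$. The \emph{macrocanonical distribution} at level $\eta>0$ is the minimizer $\varrho_\eta$ of $\KL(\pi|\mu)$ among the probability measures with $\pi[U]=\eta$. For $U=\|F\|^2$ with $F$ of full rank, $\varrho_\eta$ is within $O(\eta^{1/2})$ of its limit \cite[Section 3.1]{DD}. The general case is as follows.

\begin{proposition}\label{prop:macro}
Assume \Hyp{H:U}, \Hyp{H:psi} and $\Leb(\M)=0$. Then $\lambda>0$. For $\eta$ small enough, $\varrho_\eta$ exists, is unique and equals $\pi^\Psi_{\eps(\eta)}$, where $\eps(\eta)\sim\eta/\lambda$. As $\eta\to0$,
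\[
\W_1(\varrho_\eta,\pi_0^\Psi)\asymp\eta^\theta\log(1/\eta)^j .
\]
\end{proposition}

For the constraint \eqref{eq:circles}, the macrocanonical distributions thus collapse onto two points of $F^{-1}(0)$, at a logarithmic speed. No reference measure satisfying \Hyp{H:psi} prevents this.

\subsection{Posteriors of ReLU decoders}

A map is \emph{piecewise affine} if it is continuous and $\R^d$ is a finite union of polyhedra on each of which it is affine.

\begin{proposition}\label{prop:relu}
Let $F:\R^d\to\R^p$ be piecewise affine, with $F^{-1}(0)\neq\emptyset$ and $\liminf_{\|x\|\to\infty}\|F(x)\|>0$. Let $U=\|F\|^k$ with $k>0$ rational, and assume \Hyp{H:psi}. Then $\W_1(\pi_\eps^\Psi,\pi_0^\Psi)\asymp\eps^{1/k}$.
\end{proposition}

Consider a latent variable in $\R^d$ with prior density $\Psi$, a ReLU decoder $f:\R^d\to\R^p$ and Gaussian noise with covariance $(\eps/2)\mathrm{Id}$. Given an observation $y\in f(\R^d)$, the posterior is $\pi_\eps^\Psi$ with $F=f-y$ and $k=2$. If $f$ stays away from $y$ at infinity and \Hyp{H:psi} holds, the posterior converges at the exact rate $\eps^{1/2}$. The decoder may have deficient rank, or fail to be differentiable, on $f^{-1}(y)$.

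\section{Proofs}\label{sec:proofs}

We prove Theorem~\ref{thm:family} in Section~\ref{sec:proof-family} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof-main}. The examples and the applications are treated afterwards.

\subsection{Proof of Theorem~\ref{thm:family}}\label{sec:proof-family}

A subset of $\R^n$ is \emph{thin} if it is closed, subanalytic and of dimension less than $n$. In $\R^0$ only the empty set is thin. The following proposition is proved in Appendix~\ref{app:technical}.

\begin{proposition}\label{prop:density}
Let $(\mu_\eps)$ be a Laplace family on $\R^n$, $n\geq0$. There are a thin set $\Sigma$ and $N\in\N$ such that each $\mu_\eps$ has a $\mathrm{C}^\infty$ density $h_\eps$ on $\R^n\setminus\Sigma$ and the following holds. Let $\rho:\R^n\to\R_+$ be Lipschitz, subanalytic, compactly supported and zero on $\Sigma$. Then for any $l\in\N$ the function
\[
E_l(\eps)=\sum_{|\beta|\leq l}\int_{\{\rho>0\}}\rho^{1+|\beta|}\,|\partial^\beta h_\eps|\,\rmd x
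\]
is bounded on $(0,1)$, and is negligible or has an order in $\Q\times\{0,\dots,N\}$.
\end{proposition}

It is essential in what follows that $\Sigma$ and $N$ do not depend on $l$.

\subsubsection{Construction of a test function}

\begin{lemma}\label{lem:test}
In the setting of Proposition~\ref{prop:density}, assume that $n\geq1$ and that $E_0$ is not negligible. Then there are $1$-Lipschitz functions $\varphi_\eps:\R^n\to\R$ with $|\varphi_\eps|\leq\rho$ and $\int\varphi_\eps h_\eps\gtrsim E_0(\eps)$.
\end{lemma}

\begin{proof}
Let $C_\rho\geq1$ be a Lipschitz constant of $\rho$. Consider the maximal closed dyadic cubes $Q$ such that $2C_\rho\diam Q\leq\sup_Q\rho$. Their interiors are disjoint and their union is $\{\rho>0\}$. By the Lipschitz bound and by maximality,
\begin{equation}\label{eq:whitney}
C_\rho\diam Q\leq\rho\leq4C_\rho\diam Q\quad\text{on }Q .
\end{equation}
\begin{enumerate}
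\item We first show that $E_1\lesssim E_0$. For integers $0<l<r$, the interpolation inequality on the unit cube \cite[Theorem 5.2]{AF} reads
\[
\|h\|_{W^{l,1}}\leq C_r\|h\|_{L^1}^{1-l/r}\|h\|_{W^{r,1}}^{l/r}.
\]
We rescale it to $Q$, multiply by $\diam Q$ and sum over $Q$. H\"older's inequality and \eqref{eq:whitney} give
\begin{equation}\label{eq:interp}
E_l\lesssim E_0^{1-l/r}E_r^{l/r}.
\end{equation}
Since $E_l\geq E_0$, each $E_l$ has an order $(\alpha_l,j_l)$, with $\alpha_l\leq\alpha_0$ and $0\leq j_l\leq N$. As $E_r$ is bounded, \eqref{eq:interp} gives $\alpha_l\geq(1-l/r)\alpha_0$ for every $r>l$. Hence $\alpha_l=\alpha_0$ for every $l$. We now use \eqref{eq:interp} with $l=1$ and $r=N+2$ and compare the powers of $L$:
\[
j_1\leq(1-1/r)j_0+j_r/r<j_0+1 .
\]
Both $j_0$ and $j_1$ are integers, so $j_1\leq j_0$ and $E_1\lesssim E_0$.

\item Let $q\geq1$ be an integer and divide each $Q$ into $q^n$ equal cubes. Let $Q'$ be one of them, $\ell$ its side and $\bar h$ the mean of $h_\eps$ on $Q'$. On $Q'$ set $\varphi_\eps=\operatorname{sign}(\bar h)\dist(\cdot,\partial Q')$, and set $\varphi_\eps=0$ on $\{\rho=0\}$. This function is $1$-Lipschitz, and $|\varphi_\eps|\leq\rho$ by \eqref{eq:whitney}. We have $\int_{Q'}\dist(\cdot,\partial Q')=c_n\ell^{n+1}$ with $c_n>0$. Therefore, by the Poincar\'e inequality on $Q'$,
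\[
\int_{Q'}\varphi_\eps h_\eps\ \geq\ c_n\ell^{n+1}|\bar h|-\ell\int_{Q'}|h_\eps-\bar h|\ \geq\ c_n\ell\int_{Q'}|h_\eps|-C\ell^2\int_{Q'}\|\nabla h_\eps\| .
\]
Summing over the cubes, $\int\varphi_\eps h_\eps\geq c\,q^{-1}E_0-C'q^{-2}E_1$, where $c,C'>0$ do not depend on $q$ or $\eps$. By (a), a large fixed $q$ gives the result.\qedhere
\end{enumerate}
\end{proof}

\subsubsection{Successive projections}

An \emph{$n$-sheet} is a subset of $\R^d$ which, in some orthonormal coordinates, is the graph of a Lipschitz subanalytic map from a compact subanalytic set $D\subset\R^n$ to $\R^{d-n}$. By Theorem~\ref{thm:sheets}, a compact subanalytic set of dimension at most $n$, with $n\geq1$, is contained in a set
\begin{equation}\label{eq:carrier}
\mathsf{A}_0\cup\Gamma_1\cup\dots\cup\Gamma_K ,
\end{equation}
where the $\Gamma_i$ are $n$-sheets and $\mathsf{A}_0$ is non-empty, compact, subanalytic and of dimension less than $n$.

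\begin{proof}[Proof of Theorem~\ref{thm:family}]
We have to show that $\BL{\mu_\eps}\in\cM$. If all the $\mu_\eps$ are carried by one finite set $\mathsf{A}$, then $\BL{\mu_\eps}\asymp\sum_{x\in\mathsf{A}}|\mu_\eps(\{x\})|$. Each term is in $\cM$, by Proposition~\ref{prop:density} with $n=0$ and $\rho=1$.

Every Laplace family is carried by a set \eqref{eq:carrier} with $n=d$. We treat the families carried by \eqref{eq:carrier} by induction on $n$ and, for fixed $n$, on $K$. The case $K=0$ follows from dimension $n-1$, or from the finite case if $n=1$.

Let $K\geq1$, and let $G:D\to\Gamma_K$ be the graph parametrization. It is Lipschitz, and $\|G(x)-G(x')\|\geq\|x-x'\|$. Apply Proposition~\ref{prop:density} to the Laplace family $(G^{-1})_\#(\mu_\eps|_{\Gamma_K})$. This gives $\Sigma$ and $h_\eps$, and we add $\partial D$ to $\Sigma$. Define
\[
\mathsf{A}=\mathsf{A}_0\cup G(\Sigma\cap D)\cup\Gamma_1\cup\dots\cup\Gamma_{K-1},\qquad
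\rho(x)=\begin{cases}\dist(G(x),\mathsf{A}),&x\in D,\\0,&x\notin D.\end{cases}
\]
The function $\rho$ is subanalytic and vanishes on $\Sigma$. It is Lipschitz on $\R^n$, because it is Lipschitz on $D$ and vanishes on $\partial D$. Let $E_0=\int\rho|h_\eps|\in\cM$.

Let $\Pi:\R^d\to\mathsf{A}$ be a subanalytic choice of nearest point and $\mu'_\eps=\Pi_\#\mu_\eps$. This Laplace family is carried by $\mathsf{A}$, which is of the form \eqref{eq:carrier} with $K-1$ sheets. So $\BL{\mu'_\eps}\in\cM$ by induction. The measure $\mu_\eps$ is carried by the disjoint union of $\mathsf{A}$ and $G(\{\rho>0\})$. The map $\Pi$ fixes the points of $\mathsf{A}$ and moves $G(x)$ by $\rho(x)$. Hence
\begin{equation}\label{eq:cost}
\BL{\mu_\eps-\mu'_\eps}\leq E_0(\eps).
\end{equation}
If $E_0$ is negligible, then $\BL{\mu_\eps}\approx\BL{\mu'_\eps}$ and we are done.

Otherwise, take $\varphi_\eps$ from Lemma~\ref{lem:test}. Set $\tilde\varphi_\eps=\varphi_\eps\circ G^{-1}$ on $G(\{\rho>0\})$ and $\tilde\varphi_\eps=0$ on $\mathsf{A}$. This function is $1$-Lipschitz on each of the two sets. It is also $1$-Lipschitz on their union, since $|\varphi_\eps(x)|\leq\rho(x)\leq\|G(x)-z\|$ for $z\in\mathsf{A}$. By McShane's extension and a truncation, it extends to a $1$-Lipschitz function on $\R^d$ bounded by $\sup\rho$. Thus
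\[
E_0(\eps)\lesssim\int\varphi_\eps h_\eps=\mu_\eps[\tilde\varphi_\eps]\lesssim\BL{\mu_\eps}.
\]
Together with \eqref{eq:cost}, this gives $\BL{\mu_\eps}\asymp\BL{\mu'_\eps}+E_0(\eps)$, and the right-hand side is in $\cM$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

We assume \Hyp{H:U} in this whole section.

\subsubsection{Truncation and monomial integrals}

\begin{lemma}\label{lem:tail}
Assume \Hyp{H:psi} and let $\mathsf{U}\supset\M$ be open and bounded. There are $c,\eps_0>0$ such that $\pi_\eps^\Psi[|\varphi|\one_{\R^d\setminus\mathsf{U}}]\leq\e^{-c/\eps}\int|\varphi|\Psi\e^{-U/\beps}$ for any $\eps\in(0,\eps_0)$ and any measurable $\varphi$.
\end{lemma}

\begin{proof}
Let $4c=\inf_{\R^d\setminus\mathsf{U}}U>0$. For $\eps\leq\beps/4$ we have $\e^{-U/\eps}\leq\e^{-3c/\eps}\e^{-U/\beps}$ outside $\mathsf{U}$. On the other hand $\cZ_\eps^\Psi\gtrsim\e^{-c/\eps}$, because $\{U<c\}$ is a neighborhood of $\M$.
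\end{proof}

The next computation is classical, see \cite{AGV,Watanabe,Larsson}. We include it because we need the form of the limit. Boxes and units are defined before Theorem~\ref{thm:rect}.

\begin{lemma}\label{lem:monomial}
Let $B=B_0\times(0,1)^r$ be a box, $u$ a unit, $a\in\N^r\setminus\{0\}$ and $b\in(0,\infty)^r$. Let $\lambda=\min\{b_i/a_i:a_i>0\}$, let $I$ be the set of indices attaining this minimum, and $m=|I|$. Write $y=(y_I,y')$, and similarly for $a$ and $b$. For any Lipschitz $f$ on $\bar B$,
\[
\lim_{\eps\to0}\frac{1}{\eps^\lambda L^{m-1}}\int_Bf\,y^b\,\e^{-y^au/\eps}\,\rmd v\frac{\rmd y}{y}
=\frac{\Gamma(\lambda)}{(m-1)!\prod_{i\in I}a_i}\int(fu^{-\lambda})(v,0,y')\,(y')^{b'-\lambda a'}\,\rmd v\frac{\rmd y'}{y'} .
\]
\end{lemma}

\begin{proof}
Suppose first that $f$ and $u$ do not depend on $y_I$. Let $c_I^{-1}=(m-1)!\prod_{i\in I}a_i$. The image of $\rmd y_I/y_I$ under $t=y_I^{a_I}$ is $c_I\log(1/t)^{m-1}\rmd t/t$ on $(0,1)$. With $z=(y')^{a'}u$ and $s=tz/\eps$, we get
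\[
\int y_I^{b_I}\e^{-y^au/\eps}\frac{\rmd y_I}{y_I}=c_I\,(\eps/z)^\lambda\int_0^{z/\eps}s^{\lambda-1}\big(L+\log(z/s)\big)^{m-1}\e^{-s}\,\rmd s .
\]
Divided by $L^{m-1}$, the last integral tends to $\Gamma(\lambda)$ and is at most $C(1+|\log z|)^{m-1}$. All the entries of $b'-\lambda a'$ are positive, so dominated convergence applies.

In general, replacing $f$ and $u$ by their values at $y_I=0$ changes the integrand by at most $C\sum_{i\in I}y^{b+e_i}\e^{-cy^a/\eps}$, with $c>0$. Changing $b$ into $b+e_i$ either increases $\lambda$, or keeps $\lambda$ and decreases $m$. By the first case, the error is $o(\eps^\lambda L^{m-1})$.
\end{proof}

\subsubsection{The limiting measure}\label{sec:limit}

Choose finitely many charts $\kappa_i$ as in \Hyp{H:U} such that the sets $\kappa_i((-1/2,1/2)^d)$ cover $\M$, and let $U_i=U\circ\kappa_i$. Let $\chi\geq0$ be Lipschitz, semialgebraic, equal to $1$ on $[-1/2,1/2]^d$ and supported in $(-1,1)^d$. Define
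\[
\mathfrak{m}_\eps^i=\chi\,\e^{-U_i/\eps}\Leb,\qquad\chi_i=\big(\chi/|\det\mathrm{D}\kappa_i|\big)\circ\kappa_i^{-1},\qquad\Psi_0=\sum_i\chi_i ,
\]
where $\chi_i$ is extended by $0$. The functions $\chi_i$ are Lipschitz, $\Psi_0$ satisfies \Hyp{H:psi}, and
\begin{equation}\label{eq:charts}
(\kappa_i)_\#\mathfrak{m}_\eps^i=\chi_i\,\e^{-U/\eps}\Leb,\qquad\cZ_\eps^{\Psi_0}=\sum_i\mathfrak{m}_\eps^i[1].
\end{equation}

Apply Theorem~\ref{thm:rect} to $U_i$ and $\chi$ on $[-1,1]^d$, and discard the boxes on which $\chi\circ g=0$. Then $\mathfrak{m}_\eps^i$ is a finite sum of measures $g_\#(u'y^b\e^{-T/\eps}\rmd v\,\rmd y/y)$. Here $g$ is Lipschitz, $u'$ is a unit, the entries of $b$ are positive integers, and $T=U_i\circ g$ is either $0$ or of the form $y^au$ with $a\in\N^r$.

If $T=0$, we attach to the box the pair $(0,1)$. If $T=y^au$ with $a\neq0$, we attach the pair $(\lambda,m)$ of Lemma~\ref{lem:monomial}. The remaining boxes have exponentially small mass. Since $\cZ_\eps^{\Psi_0}\gtrsim\e^{-c/\eps}$ for every $c>0$, at least one box has a pair.

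From now on, $(\lambda,m)$ is the pair with the smallest $\lambda$, and then the largest $m$, among all the boxes of all the charts. Set $\gamma_\eps=\eps^\lambda L^{m-1}$. By Lemma~\ref{lem:monomial}, $\mathfrak{m}_\eps^i/\gamma_\eps$ converges weakly to a measure $\nu^i$, and at least one $\nu^i$ is non-zero. These are non-negative measures on a compact set, so the convergence also holds for $\BL{\cdot}$. As $\lambda$ is rational, the formula of Lemma~\ref{lem:monomial} shows that
\begin{equation}\label{eq:nu-form}
\text{each $\nu^i$ is a finite sum of measures of the form \eqref{eq:family} with $V=0$.}
\end{equation}
By Lemma~\ref{lem:tail}, $\sum_i(\kappa_i)_\#\nu^i$ is carried by $\M$. We define $\nu$ on $\M$ by $\Psi_0\nu=\sum_i(\kappa_i)_\#\nu^i$, and we set $\Delta^\Psi(\eps)=\BL{\pi_\eps^\Psi-\pi_0^\Psi}$.

\begin{lemma}\label{lem:weight}
If $\Psi$ satisfies \Hyp{H:psi}, then $\cZ_\eps^\Psi\sim\nu[\Psi]\gamma_\eps$, $\Delta^\Psi(\eps)\to0$ and $\W_1(\pi_\eps^\Psi,\pi_0^\Psi)\approx\Delta^\Psi\approx\Delta^{\Psi_0}$.
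\end{lemma}

\begin{proof}
Let $\Psi$ and $\Psi'$ satisfy \Hyp{H:psi}, and let $\omega\geq0$ be bounded, Lipschitz and equal to $\Psi/\Psi'$ near $\M$. By Lemma~\ref{lem:tail}, the total variation of $(\Psi-\omega\Psi')\e^{-U/\eps}\Leb$ is negligible. Taking $\Psi'=\Psi_0$, we get $\gamma_\eps^{-1}\Psi\e^{-U/\eps}\Leb\to\Psi\nu$ for $\BL{\cdot}$. This gives the first two claims.

For any $\Psi'$, it follows that $\pi_\eps^\Psi[\varphi]=\pi_\eps^{\Psi'}[\omega\varphi]/\pi_\eps^{\Psi'}[\omega]$ up to a negligible term, uniformly in $|\varphi|\leq1$. The identity is exact for $\eps=0$, and $\pi_\eps^{\Psi'}[\omega]\to\pi_0^{\Psi'}[\omega]>0$. Hence $\Delta^\Psi\lesssim\Delta^{\Psi'}$ up to a negligible term, and $\Delta^\Psi\approx\Delta^{\Psi'}$ by symmetry.

Finally, we use the Kantorovich--Rubinstein duality. Let $R\geq1$ be such that $\|x\|<R$ on $\M$. Truncating at $\pm R$ a $1$-Lipschitz function which vanishes at $0$, we get
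\[
\Delta^\Psi\leq\W_1(\pi_\eps^\Psi,\pi_0^\Psi)\leq R\,\Delta^\Psi+\int_{\|x\|\geq R}\|x\|\,\rmd\pi_\eps^\Psi(x).
\]
The last term is negligible by Lemma~\ref{lem:tail}.
\end{proof}

\begin{lemma}\label{lem:lower}
If $U\leq C\dist(\cdot,\M)^k$ near $\M$, then $\Delta^{\Psi_0}\gtrsim\eps^{1/k}$. This hypothesis always holds for some $k>0$.
\end{lemma}

\begin{proof}
Each $U_i$ is continuous and subanalytic on a compact set, hence H\"older. So $U$ is H\"older near $\M$, which proves the second claim.

Suppose that $\lambda>0$. On the support of $\Psi_0$ we have $U^{1/k}\leq C'\min(1,\dist(\cdot,\M))$, so that $\Delta^{\Psi_0}\gtrsim\pi_\eps^{\Psi_0}[U^{1/k}]$. On a box with pair $(\lambda,m)$, multiplication by $U^{1/k}$ changes $b$ into $b+a/k$, and so changes the pair into $(\lambda+1/k,m)$. Lemma~\ref{lem:monomial} gives $\pi_\eps^{\Psi_0}[U^{1/k}]\gtrsim\eps^{1/k}$.

Suppose that $\lambda=0$. Then $T=0$ on some box, so $\M$ has interior points. By dominated convergence $\nu=\Leb|_\M$, and $\pi_0^{\Psi_0}$ is $\pi_\eps^{\Psi_0}$ conditioned on $\M$. For a non-zero Lipschitz $\varphi\geq0$ supported in $\M$,
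\[
\pi_0^{\Psi_0}[\varphi]-\pi_\eps^{\Psi_0}[\varphi]=\pi_0^{\Psi_0}[\varphi]\,\pi_\eps^{\Psi_0}(\R^d\setminus\M)\gtrsim\Leb\{0<\dist(\cdot,\M)\leq\eps^{1/k}\}\gtrsim\eps^{1/k},
\]
where the last step is the Brunn--Minkowski inequality.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:exponents}]
Let
\[
\mu_\eps^i=\mathfrak{m}_\eps^i-\cZ_\eps^{\Psi_0}\,\nu^i/\nu[\Psi_0].
\]
This is a Laplace family. Indeed, by \eqref{eq:charts} and \eqref{eq:nu-form}, the second term is a linear combination of measures $\mathfrak{m}_\eps^l[1]\,P_\#(w\Leb|_X)$. Such a measure is the image of $\e^{-U_l(x)/\eps}\chi(x)w(z)\,\rmd x\,\rmd z$ under $(x,z)\mapsto P(z)$. By Theorem~\ref{thm:family}, $\sum_i\BL{\mu_\eps^i}\in\cM$.

We now compare this sum with $\Delta^{\Psi_0}$. On the one hand,
\begin{equation}\label{eq:sum}
\cZ_\eps^{\Psi_0}(\pi_\eps^{\Psi_0}-\pi_0^{\Psi_0})=\sum_i(\kappa_i)_\#\mu_\eps^i .
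\end{equation}
On the other hand, let $\omega_i$ be bounded, Lipschitz and equal to $\chi_i/\Psi_0$ near $\M$. The total variation of $(\kappa_i)_\#\mathfrak{m}_\eps^i-\omega_i\Psi_0\e^{-U/\eps}\Leb$ is negligible. Dividing by $\gamma_\eps$ and letting $\eps\to0$ gives $(\kappa_i)_\#\nu^i=\omega_i\Psi_0\nu$. Hence, up to a measure of negligible total variation,
\begin{equation}\label{eq:piece}
(\kappa_i)_\#\mu_\eps^i=\cZ_\eps^{\Psi_0}\,\omega_i\,(\pi_\eps^{\Psi_0}-\pi_0^{\Psi_0}).
\end{equation}
Since $\kappa_i$ is bi-Lipschitz on $[-1,1]^d$, we have $\BL{(\kappa_i)_\#\mu_\eps^i}\asymp\BL{\mu_\eps^i}$. So \eqref{eq:sum} and \eqref{eq:piece} give $\gamma_\eps\Delta^{\Psi_0}\approx\sum_i\BL{\mu_\eps^i}$.

Thus $\gamma_\eps\Delta^{\Psi_0}\in\cM$. It is not negligible by Lemma~\ref{lem:lower}, so it has an order $(\alpha,j')\in\Q\times\N$. Set $\theta=\alpha-\lambda$ and $j=j'+1-m$. By Lemma~\ref{lem:weight}, $\W_1(\pi_\eps^\Psi,\pi_0^\Psi)\asymp\eps^\theta L^j$ for every $\Psi$ satisfying \Hyp{H:psi}. This quantity tends to $0$, so either $\theta>0$, or $\theta=0$ and $j\leq-1$. This proves Theorem~\ref{thm:main} and Proposition~\ref{prop:exponents}(a). Part (b) follows from Lemma~\ref{lem:lower}.

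For (c), run the construction of Section~\ref{sec:limit} with charts satisfying \eqref{eq:regular}, with $q=q_i$ in the chart $\kappa_i$. Rescaling the first $q_i$ coordinates by $\eps^{1/k}$ gives $\BL{\eps^{-q_i/k}\mathfrak{m}_\eps^i-\tilde\nu^i}\lesssim\eps^{1/k}$. Here $\tilde\nu^i$ is a positive multiple of the measure with density $\chi$ on $\{y_1=\dots=y_{q_i}=0\}$. The $q_i$ are integers, so the charts in which $q_i$ is not minimal have relative mass $O(\eps^{1/k})$. Hence $\Delta^{\Psi_0}\lesssim\eps^{1/k}$, and (b) gives the converse inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Let $\omega:\R^d\to[0,1]$ be Lipschitz, supported in $\mathsf{U}$ and equal to $1$ near $\M$. Apply Theorem~\ref{thm:main} to $\omega\varphi$ and Lemma~\ref{lem:tail} to $(1-\omega)\varphi$. This gives the first claim. For the second, recall that $\W_1\leq\W_q$. If $\|y\|<R$ on $\M$, then for $x\in\R^d$ and $y\in\M$,
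\[
\|x-y\|^q\leq(2R)^{q-1}\|x-y\|+(2\|x\|)^q\one_{\|x\|\geq R}.
\]
Integrate this against an optimal coupling for $\W_1$ and use Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Examples and proof of Proposition~\ref{prop:all}}\label{sec:examples}

Consider first \eqref{eq:circles}. Near each crossing point, $F=y_1y_2$ in analytic coordinates. At its other zeros, $F$ is a submersion. By Lemma~\ref{lem:monomial}, $\e^{-U/\eps}\Leb$ gives a mass $\asymp\eps^{1/k}L$ to small balls around the crossings, and a mass $\asymp\eps^{1/k}$ to their complement. By symmetry, $\pi_0$ is uniform on the crossings, and $\W_1(\pi_\eps,\pi_0)\gtrsim1/L$. Theorem~\ref{thm:main} gives the upper bound.

In the other examples, $\M=\{0,e_1\}$. Let $\mathsf{H}=\{x_1>1/2\}$. Projecting $\pi_\eps$ onto $\M$ costs $\pi_\eps[\dist(\cdot,\M)]$, which is at most $\W_1(\pi_\eps,\pi_0)$. By the triangle inequality,
\begin{equation}\label{eq:twowells}
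\W_1(\pi_\eps,\pi_0)\asymp\pi_\eps[\dist(\cdot,\M)]+|\pi_\eps(\mathsf{H})-\pi_0(\mathsf{H})| .
\end{equation}

For \eqref{eq:cancel}, rescale the coordinates by $(\eps^{1/6},\eps^{1/8})$ around each zero. Then $U_c/\eps$ becomes $z_1^6+z_2^8+c\,\eps^{1/12}z_1^2z_2^6$ in the first well and $z_1^6+z_2^8$ in the second. So $\pi_0(\mathsf{H})=1/2$, and the first term of \eqref{eq:twowells} is $\asymp\eps^{1/8}$. The second term is negligible if $c=0$, and is $\asymp\eps^{1/12}$ if $c=1$.

\begin{proof}[Proof of Proposition~\ref{prop:all}]
For a rational $\lambda>0$ and $1\leq m\leq d$, let
\[
V_m(x)=\max\{|x_1\cdots x_m|,\ \|x\|_\infty^{2m}\},\qquad V_{\lambda,m}=V_m^{(d+m)/(2m\lambda)} .
\]
The substitution $x=t^{1/(2m)}z$ gives, as $t\to0$,
\[
\Leb\{V_m<t\}=t^{d/(2m)}\Leb\{z\in(-1,1)^d:|z_1\cdots z_m|<t^{1/2}\}\asymp t^{(d+m)/(2m)}\log(1/t)^{m-1}.
\]
Therefore $\int\e^{-V_{\lambda,m}/\eps}=\int_0^\infty\e^{-s}\Leb\{V_{\lambda,m}<\eps s\}\rmd s\asymp\eps^\lambda L^{m-1}$. Since $V_{\lambda,m}\geq\|x\|_\infty^{(d+m)/\lambda}$, we have $V_{\lambda,m}\geq\eps^{1/2}$ on $\{\|x\|_\infty\geq\eps^{\lambda/(4d)}\}$, and the integral of $(1+\|x\|)\e^{-V_{\lambda,m}/\eps}$ over this set is negligible.

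Choose $\lambda>4d\theta$ and $m_1,m_2\in\{1,\dots,d\}$ with $m_2-m_1=j$. Let
\[
U(x)=\min\{V_{\lambda,m_1}(x),\ V_{\lambda+\theta,m_2}(x-e_1)\}.
\]
Then $\pi_\eps(\mathsf{H})\asymp\eps^\theta L^j$, which tends to $0$, so $\pi_0$ is the Dirac mass at $0$. Moreover $\pi_\eps[\dist(\cdot,\M)]\lesssim\eps^{\lambda/(4d)}=o(\eps^\theta L^j)$. We conclude with \eqref{eq:twowells}.
\end{proof}

\subsection{Proofs of Section~\ref{sec:appli}}\label{sec:proof-appli}

\begin{proof}[Proof of Proposition~\ref{prop:macro}]
We have $\cZ_\eps^\Psi\to\mu(\M)=0$, so $\lambda>0$. The function $f(\beta)=\log\cZ^\Psi_{1/\beta}$ is smooth and convex on $(0,\infty)$, and $-f'(\beta)=\pi^\Psi_{1/\beta}[U]>0$. By Proposition~\ref{prop:exponents}(a), $f(c\beta)-f(\beta)\to-\lambda\log c$ as $\beta\to\infty$, for every $c>0$. By convexity, $(c-1)\beta f'(\beta)\leq f(c\beta)-f(\beta)$. Letting $c\to1$ from both sides, we obtain $\beta f'(\beta)\to-\lambda$.

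Hence, for small $\eta$, there is $\beta\sim\lambda/\eta$ with $\pi^\Psi_{1/\beta}[U]=\eta$. Any $\pi$ with $\pi[U]=\eta$ satisfies
\[
\KL(\pi|\mu)=\KL(\pi|\pi^\Psi_{1/\beta})-\beta\eta-f(\beta).
\]
So $\pi^\Psi_{1/\beta}$ is the unique minimizer, and Theorem~\ref{thm:main} gives the rate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relu}]
The map $F$ is semialgebraic and Lipschitz. So \Hyp{H:U} holds, and the lower bound follows from Proposition~\ref{prop:exponents}(b). As $(\theta,j)$ does not depend on the weight, we may take for $\Psi$ the indicator of a large cube. Divide this cube into convex polytopes $\mathsf{K}$, with non-empty and disjoint interiors, on which $F$ is affine. The polytopes which do not meet $\M$ have negligible mass.

Let $\mathsf{K}\cap\M$ be non-empty, of dimension $n$. Choose orthonormal coordinates $(x',x'')\in\R^n\times\R^{d-n}$ in which its affine hull is $\{x''=0\}$. Then $F=Sx''$ on $\mathsf{K}$, for a matrix $S$. Write $\mathsf{K}=\bigcap_i\{\ell_i\leq0\}$ with $\ell_i$ affine. The $\ell_i$ which vanish on $\{x''=0\}$ define a closed cone $\mathsf{C}\subset\R^{d-n}$. The others are negative on the relative interior of $\mathsf{K}\cap\M$. Near a point of this relative interior, $\mathsf{K}$ thus coincides with $\R^n\times\mathsf{C}$. It follows that $\mathsf{C}$ has non-empty interior and that $Sz\neq0$ for $z\in\mathsf{C}\setminus\{0\}$. So $\|Sz\|\geq c\|z\|$ on $\mathsf{C}$, with $c>0$.

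For $z\in\mathsf{C}$ let $\mathsf{K}_z=\{x':(x',z)\in\mathsf{K}\}$. The symmetric difference of $\mathsf{K}_z$ and $\mathsf{K}_0$ lies in a fixed bounded set. It also lies in the union of the sets $\{|\ell_i(x',0)|\leq C\|z\|\}$, over the $i$ such that $\ell_i(\cdot,0)$ is not identically zero. Its measure is therefore $O(\|z\|)$. With $h=\eps^{1/k}$, and uniformly over $1$-Lipschitz $\varphi$ with $|\varphi|\leq1$,
\[
\int_{\mathsf{K}}\varphi\,\e^{-U/\eps}=h^{d-n}\int_{\mathsf{C}}\e^{-\|Sz\|^k}\int_{\mathsf{K}_{hz}}\varphi(x',hz)\,\rmd x'\,\rmd z=h^{d-n}\Big(c_{\mathsf{K}}\int_{\mathsf{K}_0}\varphi(x',0)\,\rmd x'+O(h)\Big),
\]
where $c_{\mathsf{K}}=\int_{\mathsf{C}}\e^{-\|Sz\|^k}\rmd z>0$. The exponents $d-n$ are integers. Summing over $\mathsf{K}$ and normalizing, we get $\Delta^\Psi\lesssim h$.
\end{proof}

\appendix

\section*{Organization of the appendix}

Appendix~\ref{app:technical} proves Proposition~\ref{prop:density}. It uses the notation of Appendix~\ref{app:basics}, where the results quoted from subanalytic geometry are stated.

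\section{Technical results for Section~\ref{sec:proof-family}}\label{app:technical}

\subsection{Control of the derivatives}

For a thin set $\Sigma\subset\R^n$, let $\delta_\Sigma=\min(1,\dist(\cdot,\Sigma))$. Let $f(x,s)$ be a function of $x\in\R^n$ and possibly of a parameter $s$. We say that $f$ is \emph{$\Sigma$-regular} if each $f(\cdot,s)$ is $\mathrm{C}^\infty$ outside $\Sigma$ and if, for every $\beta\in\N^n$, there is $C_\beta$ such that
\begin{equation}\label{eq:reg}
\delta_\Sigma(x)^{|\beta|}\,|\partial_x^\beta f(x,s)|\leq C_\beta\,|f(x,s)|\qquad\text{for all $x\notin\Sigma$ and all $s$.}
\end{equation}
We use two elementary properties.
\begin{enumerate}[label=(R\arabic*)]
\item If $x,x'$ lie in a closed ball disjoint from $\Sigma$, then $|f(x,s)|\leq C|f(x',s)|$, with $C$ independent of $x$, $x'$ and $s$. This follows from Gr\"onwall's lemma.
\item Regularity is preserved by enlarging $\Sigma$, by products and by sums of non-negative functions. It is preserved by $f\mapsto|f|^q\one_{f\neq0}$, for any $q\in\R$. If $f_1,\dots,f_l$ are bounded and regular, and $u$ is smooth and positive on $\R^l$, then $u(f_1,\dots,f_l)$ is regular. This follows from (R1) and the chain rule.
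\end{enumerate}
First-order estimates of the form \eqref{eq:reg} are a standard tool for Lipschitz stratifications \cite{Par,NV}. We need all orders with a single set $\Sigma$.

\begin{lemma}\label{lem:reg}
Any subanalytic $f:\R^n\to\R$ with bounded support is $\Sigma$-regular for some thin set $\Sigma$.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item We first prove \eqref{eq:reg} for $|\beta|=1$. Fix $i$ and apply Theorem~\ref{thm:prep} on a large cube, with $x_i$ as the last variable. Take a thin set $\Sigma$ outside which $f$ is analytic, and which contains the graphs of the partition and the graphs of the centers $\zeta$. On a band, \eqref{eq:prep} gives $|\tau\partial_\tau f|\leq C|f|$. Indeed, the arguments of $u$ are bounded and $\tau\partial_\tau$ multiplies each of them by a constant. Since $\partial_i=\pm\partial_\tau$ and $\tau\geq\delta_\Sigma$, we get $\delta_\Sigma|\partial_if|\leq C|f|$. It remains to take the union of these thin sets over $i$.

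\item We now argue by induction on $n$, the case $n=0$ being trivial. Prepare $f$ with respect to $x_n$. It is enough to show that $\one_{\mathsf{C}}f$ is regular for each band $\mathsf{C}$. Consider the functions $c$, $\psi$, $\tau_\pm$, $\zeta$ and $\partial_i\zeta$, $i<n$, set to $0$ where they are not defined. By induction they are $\Sigma'$-regular for a thin set $\Sigma'\subset\R^{n-1}$. Using (a), choose $\Sigma\supset(\Sigma'\times\R)\cup\partial\mathsf{C}$ such that $\one_{\mathsf{C}}\tau$ satisfies \eqref{eq:reg} for $|\beta|=1$.

On $\mathsf{C}$ we have $\tau=\pm(x_n-\zeta)$. So for $|\beta|\geq2$, $\partial^\beta\tau$ is either $0$ or $\mp\partial^{\beta-e_i}(\partial_i\zeta)$ for some $i<n$. In the second case, on $\mathsf{C}\setminus\Sigma$,
\[
\delta_\Sigma^{|\beta|}|\partial^\beta\tau|\leq C\delta_\Sigma|\partial_i\zeta|=C\delta_\Sigma|\partial_i\tau|\leq C'\tau .
\]
Hence $\one_{\mathsf{C}}\tau$ is regular. By \eqref{eq:prep} and (R2), so is $\one_{\mathsf{C}}f$.\qedhere
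\end{enumerate}
\end{proof}

The same estimates hold uniformly along fibers, once these are suitably parametrized.

\begin{lemma}\label{lem:fibers}
Let $Q\subset\R^n$ be a bounded open cube and $\mathcal{F}$ a finite family of subanalytic functions on $Q\times(0,1)^{n'}$. There are a thin set $\Sigma\subset\R^n$ and finitely many pairs of subanalytic maps $g_\ell:Q\times(0,1)^{n'}\to(0,1)^{n'}$, $J_\ell:Q\times(0,1)^{n'}\to\R_+$ such that:
\begin{enumerate}[label=(\roman*)]
\item for any $x\in Q$, $\sum_\ell g_\ell(x,\cdot)_\#(J_\ell(x,s)\,\rmd s)$ is the Lebesgue measure on $(0,1)^{n'}$;
\item the functions $J_\ell$ and $\one_{J_\ell>0}\,f(x,g_\ell(x,s))$, $f\in\mathcal{F}$, extended by $0$ for $x\notin Q$, are $\Sigma$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n'$. For $n'=0$, take $J=1$ on $Q$ and apply Lemma~\ref{lem:reg}. For $n'\geq1$, prepare $\mathcal{F}$ with respect to the last variable and fix a band. Apply the induction hypothesis to $\tau_-$, $\tau_+$, $\tau_+-\tau_-$, the components of $\psi$ and the coefficients $c$, all extended by $0$ outside the base of the band.

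Let $(g',J')$ be one of the resulting pairs and write $s=(s',t)$, with $t\in(0,1)$. For a function $h$ on the base, let $\tilde h(x,s')=\one_{J'>0}\,h(x,g'(x,s'))$. Define
\[
\tilde\tau=(1-t)\tilde\tau_-+t\,\tilde\tau_+,\qquad J=(\tilde\tau_+-\tilde\tau_-)J',\qquad g=(g',\ \tilde\zeta\pm\tilde\tau)\ \text{ on }\{J>0\},
\]
with the sign of the band, and let $g$ be constant on $\{J=0\}$.

As $t$ ranges over $(0,1)$, the last coordinate of $g$ ranges affinely over the fiber of the band. So the pairs $(g,J)$ obtained from all the bands satisfy (i), by Fubini's theorem. By (R2), $J$ is regular, and so is $\tilde\tau$, as a sum of non-negative regular functions. By \eqref{eq:prep} and (R2) again, $\one_{J>0}f(x,g)$ is regular.
\end{proof}

\subsection{A class of functions stable under integration}

Let $X$ be a bounded subanalytic set and $D\in\N$. We denote by $\cS_D(X)$ the set of finite sums of functions
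\[
f\cdot\Phi(\psi)\cdot\log f_1\cdots\log f_l,\qquad l\leq D,
\]
where $f$ and $f_i>0$ are subanalytic on $X$, $\psi$ is a bounded subanalytic map from $X$ to a Euclidean space, and $\Phi$ is $\mathrm{C}^\infty$ on that space. Without the factor $\Phi(\psi)$, these are the constructible functions of \cite{CLR,CM11}. This factor lets us include the Gibbs weight: for $V\geq0$,
\begin{equation}\label{eq:exp}
\e^{-V/\eps}=\Phi\big(\eps/(\eps+V)\big),\qquad\Phi(t)=\e^{1-1/t}\one_{t>0}.
\end{equation}
The next proof follows the scheme of \cite{CLR,CM11}, with Taylor expansions in place of convergent series. Its second case is a simple instance of the push-forward theorem of \cite{Melrose}.

\begin{lemma}\label{lem:integration}
For any $H\in\cS_D(X\times(0,1))$ there is $H'\in\cS_{D+1}(X)$ such that $H'(x)=\int_0^1H(x,t)\rmd t$ whenever $H(x,\cdot)$ is integrable.
\end{lemma}

\begin{proof}
Prepare all the subanalytic functions appearing in $H$ with respect to $t$. It is enough to treat one band, with base $\mathsf{C}'$. Set $\tau=\tau_+\sigma^p$ and $\eta=(\tau_-/\tau_+)^{1/p}$. Then $\sigma\in(\eta,1)$, and the last two arguments of $u$ in \eqref{eq:prep} are $\eta/\sigma$ and $\sigma$. Expanding the logarithms, $H\,\rmd t$ becomes a finite sum of terms
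\[
K(x)\,\sigma^q(\log\sigma)^l\,\Phi(\psi(x),\eta/\sigma,\sigma)\,\rmd\sigma/\sigma ,
\]
with $q\in\Z$, $l\leq D$, $K\in\cS_{D-l}(\mathsf{C}')$, $\Phi$ smooth and $\psi$ bounded and subanalytic.
\begin{enumerate}
\item Suppose that $\eta=0$ on $\mathsf{C}'$. Taylor's formula gives $\sigma^q\Phi(\psi,0,\sigma)=\sum_{q\leq i\leq0}\Phi_i(\psi)\sigma^i+\sigma R(\psi,\sigma)$ with $R$ smooth. A linear combination of the functions $\sigma^{i-1}(\log\sigma)^l$, $i\leq0$, is integrable near $0$ only if it is zero. So if $H(x,\cdot)$ is integrable, the contributions of the $\Phi_i$ cancel. The integral is then the sum of the terms $K\int_0^1R(\psi,\sigma)(\log\sigma)^l\rmd\sigma$, in which the last factor is smooth in $\psi$.

\item Suppose that $\eta>0$ on $\mathsf{C}'$. We may take $q=0$. Indeed, for $q>0$ we absorb $\sigma^q$ in $\Phi$, and for $q<0$ we write $\sigma^q=\eta^q(\eta/\sigma)^{-q}$. Call \emph{log-polynomial} a function $\sum_{i\leq l+1}\Phi_i(\psi,\eta)(\log\eta)^i$, with each $\Phi_i$ smooth on the whole space. It suffices to show that
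\[
I(\psi,\eta)=\int_\eta^1(\log\sigma)^l\,\Phi(\psi,\eta/\sigma,\sigma)\,\frac{\rmd\sigma}{\sigma},\qquad\eta>0,
\]
is a log-polynomial in the free variables $(\psi,\eta)$.

If $\Phi$ does not depend on its second argument, write $\Phi=\Phi_0(\psi)+\sigma R(\psi,\sigma)$. Then
\[
I=-\Phi_0(\psi)\frac{(\log\eta)^{l+1}}{l+1}+\int_0^1R(\psi,\sigma)(\log\sigma)^l\rmd\sigma-\eta\int_0^1R(\psi,\eta\sigma)(\log\eta+\log\sigma)^l\rmd\sigma
\]
is a log-polynomial. If $\Phi$ does not depend on its third argument, the substitution $\sigma\mapsto\eta/\sigma$ and the binomial formula lead back to this case.

In general,
\[
\Phi(\psi,s,\sigma)=\Phi(\psi,0,\sigma)+[\Phi(\psi,s,0)-\Phi(\psi,0,0)]+s\sigma\,\tilde\Phi(\psi,s,\sigma)
\]
with $\tilde\Phi$ smooth, and $s\sigma=\eta$ in the integral. Iterating, we find log-polynomials $Q_0,Q_1,\dots$ such that $I=\sum_{i<r}\eta^iQ_i+\eta^rI_r$ for every $r$, where $I_r$ is an integral of the same type as $I$. The operator $\eta\partial_\eta$ turns such an integral into another one plus a log-polynomial. So all the derivatives $(\eta\partial_\eta)^i\partial_\psi^\beta I_r$ are $O(|\log\eta|^{l+1})$ as $\eta\to0$, locally uniformly in $\psi$.

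By Borel's lemma there is a log-polynomial $Q$ such that, for every $r$, $Q-\sum_{i<r}\eta^iQ_i$ is $\eta^r$ times a log-polynomial. Then $I-Q$ is smooth for $\eta>0$, and all its derivatives tend to $0$ as $\eta\to0$, locally uniformly in $\psi$. Its extension by $0$ to $\eta\leq0$ is smooth. Hence $I=Q+(I-Q)$ is a log-polynomial.\qedhere
\end{enumerate}
\end{proof}

\subsection{Order of an integral of absolute values}

Lemma~\ref{lem:integration} does not apply to $|H|$. We can nevertheless determine the order of its integral.

\begin{lemma}\label{lem:L1}
Let $X\subset\R^n$ be bounded and subanalytic, $n\geq0$, and let $H\in\cS_D((0,1)\times X)$ be integrable. Then $\eps\mapsto\int_X|H(\eps,x)|\rmd x$ is negligible or has an order in $\Q\times\{0,\dots,n+D\}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:rect} on $(0,1)\times X$ to the coordinate $\eps$ and to the subanalytic functions appearing in $H$. The discarded set has dimension at most $n$, so its slices at fixed $\eps$ are null in $\R^n$ except for finitely many $\eps$. It is thus enough to treat one map $g$, on a box $B=B_0\times(0,1)^r$ with $r\leq n+1$. Write $T=\eps\circ g=y^au$, with $a\in\N^r$. If $a=0$ the box does not contribute for small $\eps$, so we assume that $a\neq0$.

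We use the coordinates $(v,\xi)$, where $\xi_i=-\log y_i$. The function $\Lambda=-\log T=\langle a,\xi\rangle-\log u$ has no critical point, since $g$ is a diffeomorphism. Let $\sigma_L$ be the surface measure on $S_L=\{\Lambda=L\}$ divided by $\|\nabla\Lambda\|$. By change of variables, the contribution of the box is
\[
E(\eps)=\int_{S_L}|G|\,\rmd\sigma_L,\qquad G=(H\circ g)\,|\det\mathrm{D}g|\,y_1\cdots y_r/T ,
\]
and $\int|G|\,T\,\rmd v\,\rmd\xi<\infty$.
\begin{enumerate}
\item \emph{The level sets.} Fix $c_0>0$ and $i$ with $a_i>0$. For large $L$, we have $\partial\Lambda/\partial\xi_i\in[a_i/2,2a_i]$ on $\{\xi_i\geq c_0L\}$. So $S_L\cap\{\xi_i\geq c_0L\}$ is a graph over the other coordinates, and on it $\sigma_L$ is comparable to their Lebesgue measure. On $S_L$ we have $\langle a,\xi\rangle=L+O(1)$. Hence $\xi_i\lesssim L$ whenever $a_i>0$, and these graphs cover $S_L$ if $c_0$ is small. It follows that, for $c>0$ and $J\subset\{i:a_i>0\}$,
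\begin{equation}\label{eq:level}
\int_{S_L}\prod_{i\notin J}y_i^c\ \rmd\sigma_L\lesssim L^{|J|-1}.
\end{equation}
Indeed, the graph of index $i$ contributes $O(L^{|J|-1})$ if $i\in J$, and $O(L^{|J|}\e^{-cc_0L})$ otherwise.

\item \emph{A normal form.} Let $\mathcal{G}$ be the space of functions on $B$ of the form $K=\sum_{|\beta|\leq D}K_\beta(v,y)\xi^\beta$, with $K_\beta$ smooth on $\R^{n+1}$. We have $G=y^bK$ for some $b\in\Z^r$ and $K\in\mathcal{G}$.

Let $R_iK\in\mathcal{G}$ be obtained by setting $y_i=0$ in the coefficients $K_\beta$, leaving $\xi$ unchanged. When the other variables are fixed, $R_iK$ is the only polynomial in $\xi_i$ such that $K-R_iK\to0$ as $\xi_i\to\infty$. So it does not depend on the representation of $K$. The operators $R_i$ commute, and we write $R_J=\prod_{i\in J}R_i$.

By Taylor's formula, $K-R_iK\in y_i\mathcal{G}$. Thus $K\in y_i\mathcal{G}$ if and only if $R_iK=0$, and in that case we may increase $b_i$ by $1$. Let $b_i^\star\in\Z\cup\{\infty\}$ be the supremum of the values of $b_i$ reached in this way. Divisions by different variables do not interfere, because $R_i(y_lK)=y_lR_iK$ for $l\neq i$. We may therefore assume that $b_i=b_i^\star$ and $R_iK\neq0$ whenever $b_i^\star<\infty$, and that the other $b_i$ are as large as we wish.

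If $a_i=0$, then $b_i^\star>0$. Otherwise, for the remaining variables in some open set, $R_iK$ would be a non-zero polynomial in $\xi_i$ and $\int|G|\,T\,\rmd\xi_i$ would diverge. This contradicts integrability.

If $b_i^\star<\infty$ for some $i$ with $a_i>0$, let $\alpha=\min\{b_i^\star/a_i:a_i>0\}$ and let $I$ be the set of indices attaining the minimum. Otherwise, let $\alpha$ be arbitrary and $I=\emptyset$. In both cases we can choose $b$ so that $b_i-\alpha a_i$ is zero for $i\in I$ and positive for $i\notin I$. On $S_L$,
\begin{equation}\label{eq:normal}
|G|=\eps^\alpha\,u^{-\alpha}\,y^{b-\alpha a}\,|K| .
\end{equation}

\item \emph{Upper bound.} Let $\mathcal{J}$ be the set of $J\subset I$ with $R_JK\neq0$. For $J\in\mathcal{J}$, let $D_J\leq D$ be the degree of $R_JK$ as a polynomial in $\xi_J$. The terms of higher degree in a representation of $R_JK$ sum to zero, and we drop them. We have
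\[
K=\sum_{J\in\mathcal{J}}\ \prod_{i\in I\setminus J}(1-R_i)\ R_JK .
\]
By Taylor's formula, the term of index $J$ is at most $C(1+\|\xi_J\|)^{D_J}(1+\|\xi_{J^{\mathrm{c}}}\|)^D\prod_{i\in I\setminus J}y_i$ in absolute value. With \eqref{eq:normal}, this gives $|G|\lesssim\eps^\alpha\sum_{J\in\mathcal{J}}L^{D_J}\prod_{i\notin J}y_i^c$ on $S_L$, for some $c>0$. By \eqref{eq:level},
\[
E(\eps)\lesssim\eps^\alpha\sum_{J\in\mathcal{J}}L^{D_J+|J|-1}.
\]
If $I=\emptyset$, then $\alpha$ is arbitrary and $E$ is negligible. Otherwise $\mathcal{J}$ contains the singletons of $I$. So $j=\max_{J\in\mathcal{J}}(D_J+|J|-1)$ lies in $\{0,\dots,n+D\}$ and is attained at a non-empty $J$, and $E\lesssim\eps^\alpha L^j$.

\item \emph{Lower bound.} Fix such a $J$. The homogeneous part of degree $D_J$ of $R_JK$ is non-zero at some point $(v^0,\xi^0_{J^{\mathrm{c}}},\xi^0_J)$ with $v^0\in B_0$ and $\xi^0\in(0,\infty)^r$. By homogeneity we may assume that $\langle a_J,\xi_J^0\rangle=1$. Let $S_L'$ be the part of $S_L$ where $(v,\xi_{J^{\mathrm{c}}},\xi_J/L)$ lies in a small fixed neighborhood of this point. Uniformly on $S_L'$, we have $|R_JK|\gtrsim L^{D_J}$, $K-R_JK=o(1)$ and $y^{b-\alpha a}\gtrsim1$. By \eqref{eq:normal}, $|G|\gtrsim\eps^\alpha L^{D_J}$ on $S_L'$.

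Fix $i\in J$, and let $(v,\xi_{J^{\mathrm{c}}},\xi_{J\setminus\{i\}}/L)$ range over a small enough fixed neighborhood of its value at the chosen point. Since $\Lambda/L=\langle a_J,\xi_J/L\rangle+O(1/L)$, the intermediate value theorem provides, for large $L$, a value of $\xi_i$ for which the point is in $S_L'$. By (a), $\sigma_L(S_L')\gtrsim L^{|J|-1}$. Hence $E\gtrsim\eps^\alpha L^j$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Proposition~\ref{prop:density}}

Multiplying the sets $X$ by unit cubes, we may assume that all the terms \eqref{eq:family} have the same $N\geq n$. Let $n'=N-n$. Up to a null set, each $X$ is a finite disjoint union of open subanalytic sets on which $P$ is analytic and one of the following two cases holds.

In the first case, $\mathrm{D}P$ has rank less than $n$ everywhere. The image is then subanalytic, and null by Sard's theorem. Its closure is thin, and we put it in $\Sigma$.

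In the second case, $z\mapsto(P(z),z_I)$ is a local diffeomorphism, for a fixed set $I$ of $n'$ coordinates. Its fibers are discrete and subanalytic, hence finite. After a further subdivision, it is a diffeomorphism onto a bounded set. We change variables, rescale $z_I$ into $(0,1)^{n'}$, extend the new $V$ and $w$ by $0$, and apply Lemma~\ref{lem:fibers} to them.

We obtain a thin set $\Sigma$ outside which $\mu_\eps$ has the density
\[
h_\eps(x)=\sum_\ell\int_{(0,1)^{n'}}\e^{-V_\ell(x,s)/\eps}\,w_\ell(x,s)\,\rmd s .
\]
The sum is finite. The functions $V_\ell\geq0$ and $w_\ell$ are subanalytic and $\Sigma$-regular, they vanish for $x$ outside a bounded cube $Q$, and $\iint|w_\ell|\,\rmd s\,\rmd x<\infty$. By the chain rule and \eqref{eq:reg},
\begin{equation}\label{eq:domination}
\delta_\Sigma^{|\beta|}\,\big|\partial_x^\beta(\e^{-V_\ell/\eps}w_\ell)\big|\leq C_\beta(1+V_\ell/\eps)^{|\beta|}\e^{-V_\ell/\eps}|w_\ell|\leq C'_\beta|w_\ell| .
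\end{equation}
By (R1), near any point outside $\Sigma$ the functions $|w_\ell(x,\cdot)|$ are dominated by a single integrable function of $s$. So $h_\eps$ is smooth outside $\Sigma$, and we may differentiate under the integral.

Let $\rho$ be as in the statement. It is bounded, Lipschitz and zero on $\Sigma$, so $\rho\leq C\delta_\Sigma$. By \eqref{eq:domination}, the function $H_\beta(\eps,x)=\rho(x)^{1+|\beta|}\partial^\beta h_\eps(x)$ satisfies $\sup_\eps\int|H_\beta(\eps,x)|\rmd x<\infty$. Thus each $E_l$ is bounded.

Finally, $\rho^{1+|\beta|}\partial_x^\beta(\e^{-V_\ell/\eps}w_\ell)$ is the product of $\e^{-V_\ell/\eps}$ and a subanalytic function of $(\eps,x,s)$. By \eqref{eq:exp}, it belongs to $\cS_0((0,1)\times(Q\setminus\Sigma)\times(0,1)^{n'})$. We apply Lemma~\ref{lem:integration} $n'$ times. For fixed $(\eps,x)$, Fubini's theorem shows that each step gives the true partial integral for almost all values of the remaining variables. Hence $H_\beta\in\cS_{n'}((0,1)\times(Q\setminus\Sigma))$. By Lemma~\ref{lem:L1}, $\int|H_\beta(\eps,x)|\rmd x$ is negligible or has an order in $\Q\times\{0,\dots,N\}$. Summing over $|\beta|\leq l$ ends the proof.\qed

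\section{Basics on subanalytic geometry}\label{app:basics}

A set or a map is \emph{subanalytic} if it is definable in $\R_{\mathrm{an}}$, the real field expanded by the restrictions of analytic functions to compact cubes. We use the following standard facts, see \cite{DM}.

The class contains the semialgebraic sets and maps. It is stable under Boolean operations, closure, images, composition, differentiation and rational powers. Distance functions to subanalytic sets are subanalytic, and a subanalytic family of non-empty sets has a subanalytic selection. Closures and images do not increase the dimension. A subanalytic subset of $\R^n$ is null if and only if its dimension is less than $n$, and its boundary is always thin. A subanalytic function on $\R^n$ is analytic outside a thin set. A subanalytic map with finite fibers is injective on each piece of a finite subanalytic partition. A continuous subanalytic function on a compact set is H\"older.

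We also use three deeper results. The first is the preparation theorem of \cite{Par,LR}, see \cite[Section 2]{CM13}.

\begin{theorem}[Preparation]\label{thm:prep}
Let $\mathcal{F}$ be a finite family of subanalytic functions on a bounded subanalytic set $X\subset\R^n\times\R$. Then $X$ is a finite disjoint union of graphs of subanalytic functions on subsets of $\R^n$, and of \emph{bands}
\[
\mathsf{C}=\{(x,\zeta(x)\pm\tau):\ x\in\mathsf{C}',\ \tau_-(x)<\tau<\tau_+(x)\},
\]
with the following properties. The sign is fixed on each band. The base $\mathsf{C}'$, the center $\zeta$ and the functions $0\leq\tau_-<\tau_+$ are subanalytic, and $\tau_-$ is identically zero or everywhere positive. For each band there are an integer $p\geq1$ and a bounded subanalytic map $\psi$ on $\mathsf{C}'$ such that any $f\in\mathcal{F}$ can be written on $\mathsf{C}$ as
\begin{equation}\label{eq:prep}
f=c(x)\,\tau^q\,u\big(\psi(x),(\tau_-(x)/\tau)^{1/p},(\tau/\tau_+(x))^{1/p}\big),
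\end{equation}
where $c$ is subanalytic, $pq\in\Z$ and $u$ is smooth and positive on the whole space. If $f$ is bounded, it is a smooth function of the three arguments of $u$.
\end{theorem}

In \cite{CM13}, the last factor is a positive analytic function of finitely many bounded monomials $c(x)\tau^q$, defined near the closure of their range. To obtain the form above, extend its logarithm smoothly with a cutoff. Then write each bounded monomial as $(c\tau_+^q)(\tau/\tau_+)^q$ if $q\geq0$, and as $(c\tau_-^q)(\tau_-/\tau)^{-q}$ if $q<0$ and $\tau_->0$. The first factors are bounded and are included in $\psi$. If $q<0$ and $\tau_-=0$, the monomial is zero. The same remark proves the last sentence of the theorem.

A \emph{box} is a set $B=B_0\times(0,1)^r\subset\R^N$, with coordinates $(v,y)$, where $B_0\subset\R^{N-r}$ is open, bounded and subanalytic. A \emph{unit} is a function which is analytic and positive near $\bar B$. The next result is \cite[Theorem 1.5]{CM13} without parameters, together with the remark which follows it.

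\begin{theorem}[Rectilinearization]\label{thm:rect}
Let $\mathcal{F}$ be a finite family of subanalytic functions on a bounded subanalytic set $X\subset\R^N$. Up to a subanalytic set of dimension less than $N$, $X$ is a finite disjoint union of sets $g(B)$, where $B$ is a box and $g$ is a subanalytic and analytic diffeomorphism onto its image. Each of the functions $\det\mathrm{D}g$ and $f\circ g$, $f\in\mathcal{F}$, is either zero or of the form $\pm y^au(v,y)$, with $a\in\Z^r$ and $u$ a unit.
\end{theorem}

If $f$ is bounded, then $a\in\N^r$, so $f\circ g$ is analytic near $\bar B$. We always include the coordinates in $\mathcal{F}$. Then $g$ itself is analytic near $\bar B$, and in particular Lipschitz on $\bar B$.

The last result follows from Kurdyka's decomposition into L-regular cells \cite{Kur}, by taking the closures of the cells of dimension $n$.

\begin{theorem}[Lipschitz graphs]\label{thm:sheets}
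Let $1\leq n\leq d$. A compact subanalytic subset of $\R^d$ of dimension at most $n$ is the union of finitely many $n$-sheets and of a compact subanalytic set of dimension less than $n$.
\end{theorem}

\end{document}
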